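\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\bF}{\mathbf{F}}
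\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sy}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof.}\ }

\title{Special identities and the size of Weyl modules for Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent
{\bf Abstract:} Let $J$ be a finitely generated unital Jordan algebra in characteristic $0$. We show that a Weyl module of level $n$ for $\fsl_2(J)$ is obtained from its top weight space by applying monomials of degree $O(n^2)$ in the generators of $J$. No grading is assumed, and the order $n^2$ is optimal. The proof gives a quadratic bound, also of optimal order, in Zelmanov's theorem on nil Jordan algebras.

Both results come from a splitting theorem: a free Jordan algebra of finite rank has an ideal which contains no nonzero special identity, and modulo which it is a PI-algebra. It follows that the special identities have polynomial growth. This determines the graded dimensions of free Jordan algebras up to a polynomial error.
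\end{small}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $0$, and let $J$ be a unital Jordan algebra over $k$. The Tits-Kantor-Koecher algebra of $J$ has a universal central extension $\fsl_2(J)=(\fsl_2(k)\ot J)\oplus\{J,J\}$, see \cite{AG}. We write $x(a)$ for $x\ot a$, and $e,f,h$ for the usual basis of $\fsl_2(k)$. Following Lau and Mathieu \cite{LM1}, a module $M$ is {\it bounded of level $n$} if it is the sum of the eigenspaces $M_j$ of $h(1)$ for integers $|j|\leq n$, and $M_n\neq0$. The space $V=M_n$, with the operators $h(a)$, is then a {\it dominant $J$-space of level $n$}. Among the bounded modules generated by such a top space $V$ there is a universal one, the {\it Weyl module} $\Delta(V)$.

Theorem C of \cite{LM1} states that $\Delta(V)$ is finite dimensional when $V$ is finite dimensional and graded, and $J$ is finitely generated and $\mathbb{Z}_+$-graded with $J_0=k1$. The sequel \cite{LM2} proves finite dimensionality of the standard modules of any finitely generated augmented Jordan algebra. For commutative current algebras, results of this kind go back to \cite{CP,CFK}. The Jordan case rests on Zelmanov's theorem that nil Jordan algebras of bounded index are locally nilpotent \cite{Z1}, which is used as a qualitative statement. Our main result removes the grading and gives estimates.

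\bigskip

\noindent
{\bf Theorem A.} {\em For every $D\geq1$ there is a constant $C$ with the following property. Let $J$ be a unital Jordan algebra with $D$ generators, and let $V$ be any dominant $J$-space of level $n\geq1$.
\begin{enumerate}
\item[{\rm (1)}] The weight space $\Delta(V)_{n-2i}$ is spanned by the vectors $f(a_1)\cdots f(a_i)v$, where $v\in V$ and the $a_j$ are monomials of degree $<Cn^2$ in the generators.
\item[{\rm (2)}] $\dim\Delta(V)_{n-2i}\leq 2^{Cin^2}\dim V$ and $\dim\Delta(V)\leq 2^{Cn^3}\dim V$.
\end{enumerate}
For $D\geq2$, the order $n^2$ cannot be lowered in {\rm (1)}, nor in the first inequality of {\rm (2)} for any fixed $i\geq1$.}

\bigskip

\noindent
This is Theorem \ref{weyl-thm} together with Proposition \ref{lower}. It depends on a quantitative form of Zelmanov's theorem, proved as Theorem \ref{nil-thm}.

\bigskip

\noindent
{\bf Theorem B.} {\em For every $D\geq 1$ there is a constant $C$ such that each (nonunital) Jordan algebra with $D$ generators satisfying $a^n=0$ is nilpotent of index at most $Cn^2$. For $D\geq2$, the order $n^2$ is optimal.}

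\bigskip

\noindent
For associative algebras, the quadratic upper and lower bounds are due to Razmyslov \cite{Ra} and Kuzmin \cite{Ku}. We know of no earlier polynomial bound for general Jordan algebras.

Razmyslov's theorem cannot be applied directly, since Jordan algebras need not be special. Let $\JJ$ be the free unital Jordan algebra on $D$ generators. Let $S$ be its ideal of {\it special identities}, the kernel of the natural map to the free associative algebra. A Jordan algebra is {\it PI} if it satisfies an identity which is not special.

\bigskip

\noindent
{\bf Theorem C.} {\em There is a graded ideal $P\subset\JJ$ such that $P\cap S=0$ and $\JJ/P$ is PI.}

\bigskip

\noindent
Theorem \ref{split} gives a more precise statement. One aim of \cite{LM1} was to approach the formula for $\dim\JJ_d$ conjectured by Kashuba and Mathieu \cite{KM}. That formula has since been disproved by Dotsenko and Hentzel \cite{DH}. Theorem C supplies an asymptotic substitute (Corollary \ref{growth}).

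\bigskip

\noindent
{\bf Corollary D.} {\em For fixed $D$, there is a constant $c$ such that $\dim S_d=O(d^c)$ and
$$\dim\JJ_d=\tfrac12\big(D^d+D^{\lceil d/2\rceil}\big)+O(d^c).$$}

Theorem C is modelled on Zelmanov's tetrad-eating ideals \cite{Z2}, which show that a large ideal of the free {\em special} Jordan algebra is hermitian. The point here is to lift such an ideal to $\JJ$. The maps $F$ of Section 2 are in the spirit of the adic families of \cite{MZ}. Counting the eigenvalues of one element is also an idea from Zelmanov's structure theory, see \cite{Z2,SZ}. Related earlier work is Medvedev's study of the radicals of $\JJ$ \cite{Me2}, with which we have not been able to make a detailed comparison. The one deep result on Jordan algebras that we use is Medvedev's theorem \cite{Me1}, recalled in Section 2.1.

Two things are not achieved. The constants are not made explicit as functions of $D$. Also, for $D\geq2$, we only locate the largest possible value of the total ratio $\dim\Delta(V)/\dim V$ between $2^{cn^2}$ and $2^{Cn^3}$.

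\section{Special identities}

\subsection{Notation and standard results}

Jordan products are written $a\cdot b$, and associative products by juxtaposition. We put $L_ab=a\cdot b$ and $\partial_{a,b}=[L_a,L_b]$; the latter is a derivation. For a set $Y$, let $J(Y)$ and $A(Y)$ be the free unital Jordan and associative algebras, and let $\pi:J(Y)\to A(Y)$ be the map with $\pi(y)=y$ and $\pi(a\cdot b)=\frac12(\pi(a)\pi(b)+\pi(b)\pi(a))$. Reversal of words is denoted by $*$, and $\sy{u}=u+u^*$. For a $*$-stable subspace $B$, we write $H(B)$ for its space of symmetric elements. We set $\JJ=J(x_1,\ldots,x_D)$ and $A=A(x_1,\ldots,x_D)$, with augmentation ideals $\JJ_+$ and $A_+$.

The following facts can be found in \cite{Ja}. Every Jordan algebra satisfies
\begin{equation}\label{jordan}
[L_{a\cdot b},L_c]+[L_{b\cdot c},L_a]+[L_{c\cdot a},L_b]=0.
\end{equation}
The universal multiplicative envelope of $\JJ_+$, taken with a unit, is generated by the $L_{x_i}$ and $L_{x_i\cdot x_j}$. By the Shirshov-Cohn theorem, $\pi$ identifies $J(\xi,y)$ with $H(A(\xi,y))$. Hence any element $\xi$ of a unital Jordan algebra defines an action of $\Lambda=k[s,t]^{S_2}$ on that algebra, in which $s^j+t^j$ acts as $2L_{\xi^j}$. In an associative algebra, $s$ and $t$ are left and right multiplication by $\xi$.

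If $e_1$ is an idempotent of $\cJ$, let $\cJ=\cJ_1\oplus\cJ_{1/2}\oplus\cJ_0$ be the Peirce decomposition, with projections $E_i$. The operators $T_a=2L_a|_{\cJ_{1/2}}$ define commuting unital associative specializations of $\cJ_0$ and $\cJ_1$. For $i\in\{0,1\}$, $a\in\cJ_i$, and $q,q'\in\cJ_{1/2}$, we have
\begin{align}
E_{1-i}(T_aq\cdot q')&=E_{1-i}(q\cdot T_aq'),\label{P1}\\
2a\cdot E_i(q\cdot q')&=E_i(T_aq\cdot q'+q\cdot T_aq').\label{P2}
\end{align}

Finally, Medvedev's theorem \cite{Me1} states that {\em the universal multiplicative envelope of a finitely generated Jordan PI-algebra is an associative PI-algebra.}

\subsection{Generic Peirce decompositions}

Fix $r\geq2$. Let $M\subset J(\xi,y_1,\ldots,y_r)$ and $N\subset A(\xi,y_1,\ldots,y_r)$ be the subspaces of elements multilinear in the $y_i$, and put $H=H(N)$. Let $\Lambda_i=k[s_i,t_i]^{S_2}$ act on these spaces by the substitutions $y_i\mapsto\theta y_i$, for $\theta\in\Lambda$. They become modules over $R=\Lambda_1\ot\cdots\ot\Lambda_r$, and both $\pi$ and $*$ are $R$-linear. A maximal ideal $\fm\subset R$ is given by maximal ideals $\fm_i\subset\Lambda_i$, that is, by $r$ unordered pairs of scalars. We call these $2r$ scalars the {\it entries} of $\fm$.

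\begin{lemma}\label{local}
The $R$-modules $M$ and $H$ are finitely generated. If some scalar $\lambda$ occurs exactly once or exactly twice among the entries of $\fm$, then $\pi:M_\fm\to H_\fm$ is bijective.
\end{lemma}

\pf We begin with an observation, valid in any quotient of $J(\xi,y_1,\ldots,y_r)$. Suppose an ideal $\fa\subset k[\xi]$ satisfies $\fa\cdot q=\fa\cdot q'=0$. Then $\fa$ also annihilates $k[\xi]\cdot q$, since the $L_{\xi^j}$ commute. For $a,b\in\fa$, (\ref{jordan}) gives $[L_{a\cdot b},L_q]=0$, so $\fa^2$ annihilates $q\cdot q'$. By induction:
\begin{quote}
$(*)$ If $\fa$ annihilates every $y_i$, then $\fa^{2^r}$ annihilates every monomial whose degree in the $y_i$ is between $1$ and $r$.
\end{quote}

A monomial of $M$ is a binary tree with $r$ leaves, carrying a product of operators $L_{\xi^j}$ on each edge, including the root. The space $M/R_+M$ is the multilinear part of the quotient by the relations $\xi^j\cdot y_i=0$ for $j\geq1$. By $(*)$, the edge operators act there through the finite-dimensional algebra $\Lambda/(s^j+t^j:j\geq2^r)$. Thus $M/R_+M$ is finite dimensional, and the graded module $M$ is finitely generated. The module $N$ is a sum of $r!$ copies of $k[\tau_0,\ldots,\tau_r]$, where $\tau_j$ inserts $\xi$ in the $j$th gap of a word in the $y_i$. Each $\tau_j$ is integral over $R$, so $N$ and $H$ are finitely generated.

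Now fix $\nu\geq1$ and put $\fq=\sum_i\fm_i^\nu R$. Choose $\chi\in k[\xi]$ vanishing to high order at all entries of $\fm$. Let $\cJ$ and $\cA$ be the quotients of the free Jordan and associative algebras by the ideals generated by $\chi$ and the spaces $\fm_i^\nu y_i$. If the order is high enough, $(*)$ shows that the relation $\chi=0$ does not affect the multilinear parts, which are therefore $M/\fq M$ and $N/\fq N$. It suffices to prove
\begin{equation}\label{approx}
M\cap\ker\pi\subset\fq M\qquad\hbox{and}\qquad H=\pi(M)+\fq H.
\end{equation}
Indeed, as $\nu$ is arbitrary, Krull's intersection theorem and Nakayama's lemma then finish the proof.

Let $e_1\in k[\xi]/(\chi)$ be the primitive idempotent attached to $\lambda$, and put $e_0=1-e_1$. Then $\xi=\xi_0+\xi_1$ with $\xi_i=e_i\xi\in\cJ_i$, and $y_i\in\cJ_{j/2}$ if $\lambda$ occurs $j$ times in the $i$th pair. The same holds in $\cA$. If one pair is $\{\lambda,\lambda\}$, then one variable lies in $\cJ_1$ and the others in $\cJ_0$. Both multilinear parts vanish, and (\ref{approx}) holds. Otherwise we may assume that either $y_1$ alone, or $y_1$ and $y_2$, lie in $\cJ_{1/2}$, and that the other variables lie in $\cJ_0$.

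Let $\cB$ be the following path algebra with involution. It has two vertices $0,1$, a symmetric loop $\xi_1$ at $1$, and symmetric loops at $0$ named $\xi_0$ and $y_i$, for the $y_i$ in $\cJ_0$. For each $y_i$ in $\cJ_{1/2}$ it has arrows $\eta_i\in e_0\cB e_1$ and $\eta_i^*$. Let $\varphi:A(\xi,y_1,\ldots,y_r)\to\cB$ send $\xi$ to $\xi_0+\xi_1$, each $y_i$ of the first kind to its loop, and each $y_i$ of the second kind to $\sy{\eta_i}$. The free algebras $\cB_0,\cB_1$ on the loops act on $\cJ_{1/2}$ by commuting operators $T_u$. We define a linear map $\Psi$, with values in $\cJ$, by
$$\Psi\sy{u\eta_iv}=T_uT_vy_i\qquad(u\in\cB_0,\ v\in\cB_1).$$
In the case of two variables in $\cJ_{1/2}$, for $b\in\cB_0\eta_1\cB_1$ and $c\in\cB_0\eta_2\cB_1$, we also set
$$\Psi\sy{bc^*}=2E_0(\Psi\sy b\cdot\Psi\sy c),\qquad\Psi\sy{b^*c}=2E_1(\Psi\sy b\cdot\Psi\sy c).$$
By (\ref{P1}), this does not depend on where a path is cut between the two arrows. Thus $\Psi$ is well defined, and its domain contains $\varphi(H)$.

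By construction, $\Psi(\sy b\cdot\sy c)=\Psi\sy b\cdot\Psi\sy c$. By the specialization property and (\ref{P2}), $\Psi$ commutes with multiplication by any Jordan polynomial in $\xi$ and the variables lying in $\cJ_0$. Every monomial of $M$ is built by these two operations, so $\Psi\varphi\pi$ is the projection $M\to M/\fq M$. This gives the first half of (\ref{approx}).

The defining formulas also show that $\Psi$ followed by the natural map $\cJ\to\cA$ agrees with the homomorphism $\cB\to\cA$ sending $\eta_i$ to $e_0y_ie_1$. Hence $H\subset\pi(M)+\fq N$, and symmetrizing gives the second half.\qed

\subsection{Lifting short words}

For the rest of Section 2, put
$$\ell_0=3D+4,\qquad\ell=\ell_0+2D+6,\qquad m=2\ell.$$
For $0\leq j\leq\ell$, let $M^{(j)}$ and $H^{(j)}$ be the modules of Section 2.2 for the variables $y_1,\ldots,y_m,z_1,\ldots,z_j$. Consider the Hankel determinant
$$\delta=\det\Big(\sum_{i=1}^m(s_i^{a+b}+t_i^{a+b})\Big)_{0\leq a,b\leq m}.$$
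It acts on the $y_i$ only. If $\delta\notin\fm$, then $\fm$ has at least $m+1$ distinct entries. Since $3(m+1)>2(m+j)$, one of them occurs at most twice. By Lemma \ref{local} and the Nullstellensatz, some power $\delta^\nu$ annihilates the kernel and cokernel of $\pi:M^{(j)}\to H^{(j)}$ for all $j\leq\ell$.

In any word, at least $m+1$ gaps are adjacent to the $y_i$. By the Cauchy-Binet formula, $\delta$ acts on the corresponding copy of $k[\tau_0,\tau_1,\ldots]$ as a nonempty sum of squares of Vandermonde determinants with positive integer coefficients. So $\delta$ is injective on $H^{(j)}$, and
\begin{equation}\label{unique}
\pi\hbox{ is injective on }\delta^\nu M^{(j)},\qquad\delta^{2\nu}H^{(j)}\subset\pi(\delta^\nu M^{(j)}).
\end{equation}
Put $p=\delta^{2\nu}\sy{y_1\cdots y_m}$. This is a nonzero symmetric element, homogeneous in $\xi$ of some degree $d_0$, and it vanishes when its variables commute. By (\ref{unique}), for $0\leq i\leq j\leq\ell$ there is a unique $F_{i,j}\in\delta^\nu M^{(j)}$ with
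$$\pi(F_{i,j})=\sy{z_1\cdots z_i\,p\,z_{i+1}\cdots z_j}.$$
It is also homogeneous of degree $d_0$ in $\xi$.

We now substitute elements of $\JJ$ for the variables. Let $\Gamma=\Sym^{d_0}(\JJ)\ot\JJ^{\ot m}$. After polarizing in $\xi$, we view $p$ as a linear map $\Gamma\to H(A_+)$. Let $\cT=T(\JJ)\ot\Gamma\ot T(\JJ)$, where $T(\JJ)$ is the tensor algebra. It is spanned by {\it words} $a_1\cdots a_i\,\gamma\,a_{i+1}\cdots a_j$ with {\it letters} $a_q\in\JJ$ and $\gamma\in\Gamma$. Let $\cT_j$ be the span of the words with at most $j$ letters. Reversal $*$ acts on $\cT$, fixing $\Gamma$, and derivations of $\JJ$ act on $\cT$ by the Leibniz rule in all tensor factors. Both preserve each $\cT_j$. Put $\mu_aw=aw+wa$.

The maps $\pi$ and $p$ induce maps $\cT\to A\ot\Gamma\ot A\to A$. We write $p$ for the second map and for the composite. Evaluating the $F_{i,j}$ gives a degree-preserving linear map $F:\cT_\ell\to\JJ$.

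We use three kinds of {\it relations} in $\cT$, each applied inside an arbitrary word:
\begin{enumerate}
\item[(i)] $ab+ba$ may be replaced by the letter $2\,a\cdot b$;
\item[(ii)] the letter $1$ may be deleted;
\item[(iii)] $[\mu_a,\mu_b]\gamma=(ab-ba)\gamma-\gamma(ab-ba)$ may be replaced by $4\partial_{a,b}\gamma\in\Gamma$.
\end{enumerate}
Let $\cR_j\subset\cT_j$ be the span of the differences coming from those relations which involve only words with at most $j$ letters. Multiplication by a letter maps $\cR_j$ into $\cR_{j+1}$.

By (i) and (ii), a homogeneous associative identity of degree $q$ between Jordan polynomials can be applied around $w\in\cT_j$, with an error in $\cR_{j+q}$. In particular, the identity $[[a,b],c]=4\partial_{a,b}c$ shows that, for $w=u\gamma v\in\cT_j$,
\begin{equation}\label{leibniz}
[\mu_a,\mu_b]w-4\partial_{a,b}w\equiv u\big([\mu_a,\mu_b]\gamma-4\partial_{a,b}\gamma\big)v
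\end{equation}
modulo relations of type (i) in $\cR_{j+2}$. Hence $[\mu_a,\mu_b]w\equiv4\partial_{a,b}w$ modulo $\cR_{j+2}$.

\begin{lemma}\label{short}
The map $F$ vanishes on $\cR_\ell$. Whenever both sides are defined,
\begin{equation}\label{rules}
\pi F(w)=\sy{p(w)},\qquad F(w^*)=F(w),\qquad 2a\cdot F(w)=F(\mu_aw).
\end{equation}
\end{lemma}

\pf The family of spaces $\delta^\nu M^{(j)}$ is stable under permuting the $z_i$, multiplying by a new variable $z$, and substituting $z_i\cdot z$ or $1$ for $z_i$. So, by (\ref{unique}), the formulas (\ref{rules}) and the vanishing on relations (i) and (ii) can be checked after applying $\pi$ to the polynomials $F_{i,j}$. There they are clear.

Since $F$ is given by Jordan polynomials, it commutes with derivations. For $w\in\cT_{\ell-2}$, we get $F([\mu_a,\mu_b]w)=4\partial_{a,b}F(w)=4F(\partial_{a,b}w)$. By (\ref{leibniz}), $F$ vanishes on relations (iii).\qed

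\subsection{Lifting arbitrary words}

We next remove the restriction on length. This is where the finiteness of $D$ is used. For $I\subset\{1,\ldots,D\}$, let $x_I$ be the product of the $x_i$, $i\in I$, in increasing order. Let $A\gamma A$ be the free $A$-bimodule on one symbol $\gamma$, and let $\cP$ be the unital algebra of operators on it generated by the $\mu_{x_i}$ and $\mu_{x_i\cdot x_j}$.

\begin{lemma}\label{tails}
We have $A\gamma A=\sum_I\cP(x_I\gamma)=\sum_Ix_I(\cP\gamma)$, and $A=\sum_Ix_I\,\pi(\JJ)$.
\end{lemma}

\pf Work modulo the images of the generators of $\cP$. Then $x_iw\equiv-wx_i$ for all $w$, so letters can be carried between the two ends of a word, up to sign. Doing this twice gives $x_ix_jw\equiv wx_ix_j$. Together with $\mu_{x_i\cdot x_j}w\equiv0$, this yields $(x_ix_j+x_jx_i)w\equiv0$. Therefore every word is congruent to $0$ or to some $\pm x_I\gamma$, and the first equality follows by induction on the degree.

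The bijection $u\gamma v\mapsto u^*\gamma v^*$ maps $\cP(x_I\gamma)$ onto $x_I^*(\cP\gamma)$. Applying it to the first equality, with the generators in the opposite order, gives the second. Setting $\gamma=1$ gives the third.\qed

\bigskip

Thus every element of $A$ is represented by a combination of words with at most $D+1$ letters from $\JJ$, and $\cT_{2D+2}$ maps onto $A\ot\Gamma\ot A$.

\begin{proposition}\label{descent}
The restriction of $F$ to $\cT_{\ell_0}$ factors through a graded linear map $\Phi:A\ot\Gamma\ot A\to\JJ$. The formulas {\rm (\ref{rules})} hold for $\Phi$ and all $w\in A\ot\Gamma\ot A$, with $\mu_aw=\pi(a)w+w\pi(a)$.
\end{proposition}

\pf {\it Step 1: a stable space of short words.} Put
$$\cM=\cT_{\ell_0}+\mu_\JJ\cT_{\ell_0}+\mu_\JJ\mu_\JJ\cT_{\ell_0},\qquad\cC=\sum_Ix_I\cM\subset\cT_{\ell_0+D+2}.$$
Let $w\in\cT_{\ell_0}$. Modulo $\cR_{\ell_0+3}$, we have
$$\mu_a[\mu_b,\mu_c]w\equiv4\mu_a\partial_{b,c}w\in\cM,\qquad[\mu_a,\mu_b]\mu_cw\equiv4\partial_{a,b}(\mu_cw)\in\cM.$$
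So $\mu_a\mu_b\mu_cw$ is symmetric in $a,b,c$ modulo $\cM+\cR_{\ell_0+3}$. Also $\mu_a^3w\equiv3\mu_a\mu_{a^2}w-2\mu_{a^3}w\in\cM$. By polarization, $\mu_\JJ\cM\subset\cM+\cR_{\ell_0+3}$.

By Lemma \ref{tails}, $x_ix_I\gamma$ and $x_I\gamma x_i$ are sums of terms $x_{I'}\theta\gamma$ of degree at most $D+1$, with $\theta\in\cP$. Substitute an element of $\cM$ for $\gamma$, and apply the factors of $\theta$ one at a time. This gives
\begin{equation}\label{stable}
x_i\cC+\cC x_i\subset\cC+\cR_{\ell_0+D+3}.
\end{equation}

{\it Step 2: actions of $A$.} For $w\in\cT_{\ell-D}$, put $\bF(w)=(F(x_Iw))_I\in\JJ^{2^D}$. The map $\bF$ vanishes on $\cR_{\ell-D}=\cR_{\ell_0+D+6}$. By Lemma \ref{tails}, $x_Ix_i\gamma$ and $x_I\gamma x_i$ are also sums of terms $\theta(x_{I'}\gamma)$ of degree at most $D+1$. By Lemma \ref{short}, there are therefore endomorphisms $\lambda_i,\rho_i$ of $\JJ^{2^D}$ such that
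\begin{equation}\label{actions}
\bF(x_iw)=\lambda_i\bF(w),\qquad\bF(wx_i)=\rho_i\bF(w)\qquad(w\in\cT_{\ell_0+D+5}).
\end{equation}
Since $A$ is free, they extend to a left action $\lambda$ and a right action $\rho$ of $A$.

{\it Step 3.} We claim that $\bF(aw)=\lambda(\pi a)\bF(w)$ for all $a\in\JJ$ and $w\in\cC$. Use induction on $\deg a$; the case $a=1$ is relation (ii). We may assume $a=b\cdot c$, where $b$ is $x_i$ or $x_i\cdot x_j$, and $\deg c<\deg a$. Then $2\bF(aw)=\bF(bcw)+\bF(cbw)$. By (\ref{actions}) and induction,
$$\bF(bcw)=\lambda(\pi b)\bF(cw)=\lambda(\pi b)\lambda(\pi c)\bF(w).$$
By (\ref{stable}), there is $w'\in\cC$ with $bw\equiv w'$ modulo $\cR_{\ell_0+D+4}$. Hence
$$\bF(cbw)=\bF(cw')=\lambda(\pi c)\bF(w')=\lambda(\pi c)\lambda(\pi b)\bF(w).$$
This proves the claim. In the same way, $\bF(wa)=\rho(\pi a)\bF(w)$.

Since $\cT_{\ell_0}\subset\cC$, removing letters one at a time gives $\bF(u\gamma v)=\lambda(\pi u)\rho(\pi v)\bF(\gamma)$ for $u\gamma v\in\cT_{\ell_0}$. The component $I=\emptyset$ shows that $F|_{\cT_{\ell_0}}$ factors as stated. The formulas (\ref{rules}) pass to $\Phi$ because $2D+3\leq\ell_0$.\qed

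\subsection{The splitting theorem}

\begin{theorem}\label{split}
There exist a graded $*$-stable ideal $K$ of $A$, contained in $A_+$, and a graded linear map $\sigma:K\to\JJ$ with the following properties.
\begin{enumerate}
\item[{\rm (1)}] $\pi\sigma(u)=\sy u$, $\ \sigma(u^*)=\sigma(u)$, and $2a\cdot\sigma(u)=\sigma(\pi(a)u+u\pi(a))$.
\item[{\rm (2)}] If $u,v\in A$ and one of them is in $K$, then $\sigma(u\pi(a)v)$ lies in the ideal of $\JJ$ generated by $a$.
\item[{\rm (3)}] The ideals $P=\sigma(K)$ and $P'=\sigma(K^2)$ of $\JJ$ have PI quotients.
\end{enumerate}
Moreover, $\pi$ maps $P$ bijectively onto $H(K)$. In particular, $P\cap S=0$.
\end{theorem}

\pf We first show that
\begin{equation}\label{balance}
\Phi(w\,p(w'))=\Phi(p(w)\,w')\qquad(w,w'\in A\ot\Gamma\ot A).
\end{equation}
It suffices to compare $\Phi(\alpha\gamma\,u\,p(\gamma')\beta)$ and $\Phi(\alpha\,p(\gamma)\,u\gamma'\beta)$, for $\alpha,u,\beta\in A$ and $\gamma,\gamma'\in\Gamma$. Represent $\alpha,u,\beta$ by words with at most $D+1$ letters each. As $\ell_0=3(D+1)+1$, the map $c\mapsto\Phi(\alpha\,\pi(c)\,u\gamma'\beta)$ is computed by $F$. It is thus the evaluation of a polynomial $G\in J(x_1,\ldots,x_D,c)$, linear in $c$, with $\pi(G)=\sy{\alpha\,c\,u\,p(\gamma')\beta}$. This $G$ is a combination of terms $L_{b_1}\cdots L_{b_q}c$ with $b_i\in\JJ$. So the last two formulas of (\ref{rules}) give
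$$G(\Phi(\gamma))=\Phi\big(\sy{\alpha\gamma\,u\,p(\gamma')\beta}\big)=2\Phi(\alpha\gamma\,u\,p(\gamma')\beta).$$
On the other hand, $\pi\Phi(\gamma)=2p(\gamma)$, so $G(\Phi(\gamma))=2\Phi(\alpha\,p(\gamma)\,u\gamma'\beta)$. This proves (\ref{balance}).

Let $K_0=A\,p(\Gamma)A$ and $K=K_0^2$. By (\ref{balance}), $\Phi(w\,p(w'))$ depends only on $p(w)$ and $p(w')$, and it is $A$-balanced. So it defines a map $K_0\ot_AK_0\to\JJ$. Left ideals of a free algebra are free modules, so multiplication $K_0\ot_AK_0\to K$ is bijective. We obtain $\sigma:K\to\JJ$ with
$$\sigma(p(w)p(w'))=\Phi(w\,p(w'))=\Phi(p(w)\,w').$$

Now (1) follows from (\ref{rules}), and it shows that $P$ and $P'$ are ideals. If $\pi\sigma(u)=0$, then $2\sigma(u)=\sigma(\sy u)=0$. This proves the last assertion.

For (2), by symmetry we may assume $v\in K$, and then that $v=\alpha\,p(\gamma)\beta$ with $\alpha\in A$ and $\beta\in K_0$. Then $\sigma(u\pi(a)v)=\Phi(u\,\pi(a)\,\alpha\gamma\beta)$. As above, this is the value at $a$ of a Jordan polynomial which is linear in that argument.

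For (3), let $g=F_{0,0}$. Any value of $g$ on $\JJ$ has the form $a=\Phi(\gamma)$. By (\ref{rules}) and (1), $a^2=2\sigma(p(\gamma)^2)$ and $a^4=8\sigma(p(\gamma)^4)\in P'\subset P$. Both quotients therefore satisfy $g^4=0$. This identity is not special, since $\pi(g^4)=16p^4\neq0$.\qed

\bigskip

From now on, $\cU$ denotes the universal multiplicative envelope of $\JJ_+/P'$. It is graded, finitely generated in degrees $1$ and $2$, and PI by Medvedev's theorem. We have $\JJ/P'=\cU\,1$, and $L_a\mapsto\frac12\pi(a)$ defines a surjection $\cU\to A/K^2$.

\begin{corollary}\label{growth}
The dimensions of $S_d$ and of $H(A)_d/\pi(\JJ_d)$ are bounded by a polynomial in $d$. Hence $\dim\JJ_d=\frac12(D^d+D^{\lceil d/2\rceil})+O(d^c)$ for some $c$.
\end{corollary}

\pf By Shirshov's height theorem, $\cU$ has polynomial growth. So do $\JJ/P$ and $A/K$. Now $S$ embeds in $\JJ/P$, and $H(A)/\pi(\JJ)$ is a quotient of $H(A)/H(K)\subset A/K$. Finally, $\dim H(A)_d=\frac12(D^d+D^{\lceil d/2\rceil})$.\qed

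\section{Nil algebras and Weyl modules}

\subsection{A linear bound for the PI quotient}

We use the following results about a finitely generated associative PI-algebra $Q$. See \cite[Ch.~6]{Ro} and \cite{Pr}.
\begin{enumerate}
\item[(A1)] The prime ideals of $Q$ satisfy the ascending chain condition. Every ideal contains a finite product of primes minimal over it (Razmyslov, Kemer, Braun).
\item[(A2)] If $Q$ is prime, it embeds as a spanning subalgebra of $M_s(E)$, for some $s$ and some field $E\supset k$ (Posner).
\item[(A3)] In that case, the $k$-algebra $\cO$ generated by the traces $\tr q$ is finitely generated, and $\cO Q$ is a finite $\cO$-module. Every homomorphism $\omega:\cO\to k$ satisfies $\omega(\tr q)=\tr\phi(q)$ for some semisimple representation $\phi:Q\to M_s(k)$ (Artin, Procesi).
\end{enumerate}
The next lemma is a variant of the height theorem, with powers of the operators $L_z$ in place of powers of words.

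\begin{lemma}\label{height}
There are a finite set $Z\subset\JJ_+$ and a positive integer $c$ such that $\cU_d\subset\sum_{z\in Z}\cU L_z^m\,\cU$ whenever $d\geq cm$.
\end{lemma}

\pf Call a graded quotient of $\cU$ {\it good} if the assertion holds in it for some $Z$ and $c$. Write $N_m$ for the ideal generated by the $L_z^m$, $z\in Z$. Since the generators have degree at most $2$,
\begin{equation}\label{cut}
\cU_d=\cU_{cm}\,\cU_{d-cm}+\cU_{cm+1}\,\cU_{d-cm-1}\qquad(d>cm).
\end{equation}
Hence, if $\cU/\fa$ and $\cU/\fb$ are good, so is $\cU/\fa\fb$. Primes minimal over a graded ideal are graded. By (A1), it therefore suffices to treat a prime graded quotient $Q\subset M_s(E)$, all of whose proper graded quotients are good. Let $\cO_+\subset\cO$ be the ideal generated by the traces of the elements of $Q_+$.

We claim that $\cO_+$ lies in the radical of the ideal generated by the $\tr L_a^j$, for $a\in\JJ_+$ and $j\geq1$. By (A3) and the Nullstellensatz, we must show that a semisimple representation $\phi$ in which every $L_a$ is nilpotent vanishes on $Q_+$. The space $\fp=\{\phi(L_a):a\in\JJ_+\}$ satisfies $[[\fp,\fp],\fp]\subset\fp$. Consider the Lie algebra of block diagonal matrices $(x+y,\,x-y)$, for $x\in[\fp,\fp]$ and $y\in\fp$. Its trace form is $2\tr xx'+2\tr yy'$. We have $\tr yy'=0$ by polarization of $\tr y^2=0$, and then $\tr[y_1,y_2]x'=\tr y_1[y_2,x']=0$. By Cartan's criterion and Lie's theorem, $\fp$ is triangularizable, hence strictly so. As $\phi$ is semisimple, $\fp=0$, which proves the claim.

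Since $\cO$ is noetherian, a power of $\cO_+$ lies in the ideal generated by the $\tr L_z^j$, for $j\leq s$ and $z$ in some finite set $Z$. In the ring of symmetric polynomials in $s$ variables, the power sums of degrees $m,2m,\ldots,sm$ form a system of parameters. The quotient by them vanishes in degrees above $(m-1)s(s+1)/2$. Hence there is $c_1$, independent of $m$, such that
\begin{equation}\label{traces}
\cO_+^{\,c_1m}\subset\big(\tr L_z^{mj}\ :\ z\in Z,\ 1\leq j\leq s\big).
\end{equation}

Let $\fc\subset Q$ be the ideal generated by the values of the Capelli polynomial $\kappa$ alternating in $s^2$ variables $u_i$. It is graded and nonzero. Razmyslov's identity
$$s\,(\tr q)\,\kappa(u_1,\ldots,u_{s^2};v)=\sum_i\kappa(u_1,\ldots,qu_i,\ldots,u_{s^2};v)$$
shows that $\fc$ is an $\cO$-module and that $(\tr q)\fc\subset QqQ$. It also shows that, for homogeneous $q$, multiplication by $\tr q$ on $\fc$ is homogeneous of degree $\deg q$. By (A3), $\fc$ is finite over $\cO$, and $\cO$ is generated by finitely many such traces. So there is $c_2$ such that, for $d\geq c_2m$, we have $\fc_d\subset\cO_+^{\,c_1m}\fc\subset N_m$, by (\ref{traces}).

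Finally, $Q/\fc$ is good, say with constant $c$, after enlarging $Z$. By (\ref{cut}), $Q_d\subset\fc_{\geq d-cm-1}+N_m$, which lies in $N_m$ when $d\geq(c+c_2+1)m$.\qed

\subsection{The quadratic bound}

Let $I_n\subset\JJ$ be the ideal generated by the $a^n$ with $a\in\JJ_+$, and let $\fN\subset A$ be the ideal generated by $\pi(I_n)$. Both are graded. Razmyslov's theorem \cite{Ra} states that {\em an associative algebra $B$ of characteristic $0$ satisfying $w^r=0$ also satisfies $B^{r^2}=0$.}

\begin{lemma}\label{assoc}
There is a constant $C_1=C_1(D)$ such that $A_d\subset\fN$ for $d\geq C_1n^2$.
\end{lemma}

\pf For $z\in\pi(\JJ_+)$, consider the $*$-stable subalgebra $B_z=zk[z]+K$. By Theorem \ref{split}, $H(B_z)\subset\pi(\JJ_+)$. For $w\in B_z$, put $a=t\sy w-t^2ww^*\in H(B_z)[t]$. In $(A/\fN)[t]$ we have $a^n=0$, so
$$(1-tw)(1-tw^*)(1+a+\cdots+a^{n-1})=1.$$
Thus the series $(1-tw)^{-1}$ is a polynomial of degree at most $2n-1$, and $w^{2n}\in\fN$. By Razmyslov's theorem,
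\begin{equation}\label{razmyslov}
B_z^{\,4n^2}\subset\fN.
\end{equation}
In particular, $K^{4n^2}\subset\fN$.

Take $Z$ and $c$ from Lemma \ref{height}, identify $Z$ with its image in $A$, and put $C_1=8c(|Z|+1)$. Let $d\geq C_1n^2$. All the ideals involved are graded, so it suffices to prove that $(K^r)_d\subset\fN+K^{r+1}$ for $0\leq r<4n^2$, where $K^0=A$. For $r=0$, this is Lemma \ref{height} in the quotient $A/K^2$, with $m=n$.

For $r\geq1$, consider a product $u_1\cdots u_r$ of homogeneous elements of $K$, of total degree $d$. Either the even or the odd indices form a set $\Omega$ with $\sum_{i\in\Omega}\deg u_i\geq d/2$. For $i\in\Omega$, put $m_i=\lfloor\deg u_i/c\rfloor$. By Lemma \ref{height}, $u_i$ is congruent modulo $K^2$ to an element of $\sum_{z\in Z}Az^{m_i}A$, and this element again lies in $K$. Making these replacements changes the product only modulo $K^{r+1}$.

Now expand the new product. Each term contains a factor $z_i^{m_i}$, with $z_i\in Z$, for every $i\in\Omega$. Any two of these factors are separated by an element of $K$, because $\Omega$ contains no consecutive indices. We have
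$$\sum_{i\in\Omega}m_i\geq\frac d{2c}-r\geq4n^2|Z|.$$
So some $z\in Z$ occurs with total exponent at least $4n^2$. The term then lies in $AB_z^{\,4n^2}A$, which is contained in $\fN$ by (\ref{razmyslov}).\qed

\begin{theorem}\label{nil-thm}
There is a constant $C=C(D)$ such that $\JJ_d\subset I_n$ for all $n\geq1$ and $d\geq Cn^2$.
\end{theorem}

\pf In $\Lambda$, we have $s^at^b+s^bt^a=(s^a+t^a)(s^b+t^b)-(s^{a+b}+t^{a+b})$. So $(s+t)^{2n}$ lies in the ideal generated by the $s^j+t^j$ with $j\geq n$, and $L_z^{2n}\JJ\subset I_n$ for $z\in\JJ_+$. Since $\JJ/P'=\cU\,1$, Lemma \ref{height} gives $\JJ_d\subset I_n+P'_d$ for $d\geq2cn$.

The space $P'_d$ is spanned by the $\sigma(uv)$, where $u,v\in K$ are homogeneous of total degree $d$. If $d\geq2C_1n^2$, then $u$ or $v$ lies in $\fN$ by Lemma \ref{assoc}. Thus $uv$ is a sum of products $u'\pi(a)v'$ with $a\in I_n$ and with $u'$ or $v'$ in $K$. By Theorem \ref{split}(2), $\sigma(uv)\in I_n$.\qed

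\bigskip

A Jordan algebra as in Theorem B is a quotient of $\JJ_+/I_n$, so this proves the upper bound in that theorem.

\subsection{Weyl modules}

\begin{theorem}\label{weyl-thm}
Assertions {\rm (1)} and {\rm (2)} of Theorem A hold.
\end{theorem}

\pf Choose a surjection $\JJ\to J$ sending the $x_i$ to the given generators, and use it to define $f(a)$ and $h(a)$ for $a\in\JJ$. In $\Delta(V)$, put $W_d=f(\JJ_{\leq d})V$, with $W_{-1}=0$. Let $I\subset\JJ$ be the graded subspace with
$$I_{(d)}=\{a\in\JJ_d\ :\ f(a)V\subset W_{d-1}\}$$
as its component of degree $d$. Since $[h(b),f(a)]=-2f(a\cdot b)$ and $h(b)V\subset V$, we have $h(b)W_d\subset W_{d+j}$ for $b\in\JJ_j$. The same commutation rule now shows that $I$ is an ideal.

For $a\in\JJ_+$ and $v\in V$, we have $f(a)^{n+1}v=0$ by boundedness. Apply $e(1)^n$. Garland's formula \cite{Ga,CP}, in the form used in \cite{LM1}, gives
$$f(a^{n+1})v+\sum_{j=1}^nf(a^{n+1-j})\,\Theta_j(a)v=0,$$
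where $\Theta_j(a)$ is the coefficient of $u^j$ in $\exp(-\sum_{q\geq1}h(a^q)u^q/q)$. Replace $a=\sum_{q\geq1}a_q$ by $\sum_{q\geq1}t^qa_q$, where $a_q\in\JJ_q$, and take the coefficient of $t^d$. Each $\Theta_j$ preserves $V$ and becomes divisible by $t$. Hence the component of degree $d$ of $a^{n+1}$ lies in $I$.

Therefore $I\supset I_{n+1}$. By Theorem \ref{nil-thm}, $W_d=W_{d-1}$ for all $d\geq C(n+1)^2$. After enlarging $C$, we obtain $f(\JJ)V=f(\JJ_{<Cn^2})V$.

The space $\Delta(V)_{n-2i}$ is spanned by the vectors $f(a_1)\cdots f(a_i)v$ with $a_j\in\JJ$. The operators $f(a)$ commute, so each in turn can be moved next to $V$ and replaced by operators of degree $<Cn^2$. This proves (1). There are at most $(4D)^d$ monomials of degree $d$, and $0\leq i\leq n$. So (2) follows, with a larger constant.\qed

\subsection{Example: lower bounds in rank 2}

The following example proves the optimality statements in Theorems A and B for every $D\geq2$. The count is of Golod-Shafarevich type.

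\begin{proposition}\label{lower}
Let $D=2$, $n\geq60$, and $d=\lfloor n^2/600\rfloor$. Then $\JJ_d\not\subset I_n$. There is a $1$-dimensional dominant $\JJ$-space $V$ of level $n$ such that $\Delta(V)_{n-2}\neq f(\JJ_{<d})V$, and $\dim\Delta(V)_{n-2i}\geq2^{d-2}$ for $1\leq i\leq n-1$.
\end{proposition}

\pf Let $\fN'\subset A$ be the ideal generated by all $w^n$ with $w\in A_+$. It is spanned by the products $u\,\Sigma\,v$, where $u,v$ are words and $\Sigma$ is the symmetrized product of a multiset of $n$ nonempty words. So $\dim\fN'_d$ is at most the coefficient of $q^dz^n$ in
$$(1-2q)^{-2}\prod_{j\geq1}(1-zq^j)^{-2^j}.$$
Evaluate at $z=3/2$ and $q=(1-\varepsilon)/2$, where $\varepsilon=30/n$. Using $-\log(1-y)\leq2y$ for $0\leq y\leq3/4$, we obtain
$$2^{-d}\dim\fN'_d\leq(1-\varepsilon)^{-d}\,\varepsilon^{-2}\,(2/3)^n\exp(3/\varepsilon)\leq(n/30)^2\exp(-n/5)<\tfrac14.$$
By the Shirshov-Cohn theorem, $\pi(\JJ_d)=H(A)_d$ has dimension at least $2^{d-1}$. Its image in $A/\fN'$ thus has dimension at least $2^{d-2}$. As $\pi(I_n)\subset\fN'$, this proves the first assertion.

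Let $L=kv_+\oplus kv_-$ be the natural $\fsl_2(k)$-module. The Lie algebra $\fsl_2(\JJ)$ acts on $L\ot A$ by left multiplications, through $x(a)\mapsto x\ot\pi(a)$ and $\{a,b\}\mapsto\frac14\,\mathrm{id}\ot[\pi(a),\pi(b)]$. The elements of $A_+$ act on $\Sym^n(L\ot A)$ by the derivations extending right multiplication, and this commutes with $\fsl_2(\JJ)$. Let $X$ be the module of coinvariants for this second action, and let $v\in X$ be the class of $(v_+\ot1)^n$. Then $e(\JJ)v=0$, $h(\JJ_+)v=0$, and $h(1)v=nv$.

Define a linear map $\psi$ from the space of weight $n-2$ in $\Sym^n(L\ot A)$ to $A/\fN'$ by
$$\psi\big((v_-\ot a)(v_+\ot b)^{n-1}\big)=a\sum_{j=0}^{n-1}\alpha^{n-1-j}w^j,\qquad b=\alpha-w,\quad\alpha\in k,\ w\in A_+.$$
The right side is linear in $a$ and homogeneous of degree $n-1$ in $b$, so $\psi$ is well defined. For $\alpha\neq0$ it equals $\alpha^nab^{-1}$. It is therefore unchanged when $a$ and $b$ are both multiplied on the right by $1+tu$, for $u\in A_+$. Differentiating at $t=0$ shows that $\psi$ descends to $X_{n-2}$. We have $\psi(f(a)v)=n\,\pi(a)$ modulo $\fN'$.

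In particular $v\neq0$, so $V=kv$ is dominant of level $n$, and $\Delta(V)$ maps to $X$. The induced map $\Delta(V)_{n-2}\to A/\fN'$ sends $f(\JJ_{<d})V$ into degrees $<d$, while its image has dimension at least $2^{d-2}$ in degree $d$. Finally, $\dim\Delta(V)_{n-2i}\geq\dim\Delta(V)_{n-2}$ for $1\leq i\leq n-1$, by $\fsl_2$-theory.\qed

\begin{thebibliography}{CFK}
\small
\bibitem[AG]{AG} B.~Allison and Y.~Gao, Central quotients and coverings of Steinberg unitary Lie algebras, Canad. J. Math. 48 (1996), 449--482.
\bibitem[CFK]{CFK} V.~Chari, G.~Fourier, and T.~Khandai, A categorical approach to Weyl modules, Transform. Groups 15 (2010), 517--549.
\bibitem[CP]{CP} V.~Chari and A.~Pressley, Weyl modules for classical and quantum affine algebras, Represent. Theory 5 (2001), 191--223.
\bibitem[DH]{DH} V.~Dotsenko and I.~R.~Hentzel, On the conjecture of Kashuba and Mathieu about free Jordan algebras, arXiv:2507.00437.
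\bibitem[Ga]{Ga} H.~Garland, The arithmetic theory of loop algebras, J. Algebra 53 (1978), 480--551.
\bibitem[Ja]{Ja} N.~Jacobson, {\it Structure and Representations of Jordan Algebras}, Amer. Math. Soc., 1968.
\bibitem[KM]{KM} I.~Kashuba and O.~Mathieu, On the free Jordan algebras, Adv. Math. 383 (2021), 107690.
\bibitem[Ku]{Ku} E.~N.~Kuzmin, On the Nagata-Higman theorem, in {\it Mathematical Structures, Computational Mathematics, Mathematical Modelling}, Sofia, 1975, 101--107.
\bibitem[LM1]{LM1} M.~Lau and O.~Mathieu, Jordan algebras and weight modules, arXiv:2312.16766.
\bibitem[LM2]{LM2} M.~Lau and O.~Mathieu, Free Jordan algebras and representations of $\widehat{\fsl}_2(J)$, arXiv:2502.07348.
\bibitem[MZ]{MZ} K.~McCrimmon and E.~Zelmanov, The structure of strongly prime quadratic Jordan algebras, Adv. Math. 69 (1988), 133--222.
\bibitem[Me1]{Me1} Yu.~A.~Medvedev, Representations of finitely generated Jordan PI-algebras, Math. USSR-Izv. 32 (1989), 63--76.
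\bibitem[Me2]{Me2} Yu.~A.~Medvedev, Radicals of free finitely generated Jordan algebras, Siberian Math. J. 29 (1988), 626--634.
\bibitem[Pr]{Pr} C.~Procesi, The invariant theory of $n\times n$ matrices, Adv. Math. 19 (1976), 306--381.
\bibitem[Ra]{Ra} Yu.~P.~Razmyslov, Trace identities of full matrix algebras over a field of characteristic zero, Math. USSR-Izv. 8 (1974), 727--760.
\bibitem[Ro]{Ro} L.~H.~Rowen, {\it Ring Theory}, Vol.~II, Academic Press, 1988.
\bibitem[SZ]{SZ} I.~Shestakov and E.~Zelmanov, Simple unital Jordan superalgebras, arXiv:2606.08354.
\bibitem[Z1]{Z1} E.~Zelmanov, Jordan nil-algebras of bounded index, Dokl. Akad. Nauk SSSR 249 (1979), 30--33.
\bibitem[Z2]{Z2} E.~Zelmanov, Prime Jordan algebras II, Sibirsk. Mat. Zh. 24 (1983), no.~1, 89--104.
\end{thebibliography}

\end{document}
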